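\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\begin{document}
\title{Existence, Stability and Drift of Dynamic Domain Walls\\ in Strongly Driven Ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The precessing domain walls of a transversely driven ferromagnet with weak easy-plane anisotropy are known from simulations and from a formal expansion. For damping rates $\Gamma\le1/3$ and above an explicit threshold of the drive, it is proved that the full Landau-Lifshitz equation has such walls and that they are nonlinearly stable against planar disturbances. The threshold is sharp. A drift law and a sufficient condition for stability in three dimensions are also derived.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

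A ferromagnet in a rotating field is a simple example of a driven dissipative system which forms spatial structures \cite{cr93}. Far above the resonance instability \cite{su57} these structures can be dynamic domains \cite{el88}. For a sphere with weak easy-plane anisotropy Plefka \cite{pl1} observed domains which are at rest in the rotating frame and whose walls precess with a frequency of their own. In \cite{pl2} he obtained reduced equations by multiple-time scaling and reproduced the simulated wall from their numerical solution. That treatment is formal and of first order. Its linear stability analysis leaves out the wall, and drifting and multi-dimensional walls are named as open problems. The subsequent work \cite{mayes} concerns easy-axis films, in which the stable walls do not precess in the rotating frame.

The rigorous results on magnetic walls known to me apply to other situations. Static walls in wires are stable, with damping \cite{static} and, under suitable conditions, without it \cite{undamped}. The explicit precessing wall in an axial field \cite{grs} is linearly stable \cite{gou}, and nonlinearly stable in small fields \cite{ci}. Twisted walls driven by a spin current have been constructed by bifurcation methods \cite{sor}. In these cases the precession is a symmetry of the equation. Without such a symmetry, Capella et al.\ \cite{cap} recently proved existence and spectral stability of N\'eel walls which oscillate slightly about the static wall in a weak periodic field. The wall of \cite{pl1,pl2} is neither close to a static wall nor generated by a symmetry, and its linearisation is not self-adjoint.

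The aim of this work is to prove that this wall exists, to find the exact boundary of its stability and to determine how it moves. In the notation of sec.~\ref{sec2} the stability criterion for weak anisotropy is
\begin{equation}\label{crit}
(3+\Gamma^2)\,h_\perp^2>2\,[(h_\parallel-\omega)^2+\Gamma^2].
\end{equation}
In secs.~\ref{sec3} and \ref{sec4} the reduced equations of \cite{pl2} are brought into the form of one complex equation, whose wall is constructed in sec.~\ref{sec5}. The central step is a factorisation of the linearised problem. It gives stability in sec.~\ref{sec6} and a positive wall mobility in sec.~\ref{sec7}. In sec.~\ref{sec8} these findings are carried over to the full equation and the general result is stated. Sec.~\ref{sec9} relates it to the published simulations, and sec.~\ref{sec10} concludes.

\section{The model and basic assumptions}\label{sec2}

In the frame rotating about ${\bf e}_z$ with the driving frequency $\omega>0$, the unit magnetisation obeys
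\begin{equation}\label{LL}
\partial_t{\bf m}=-(1+\Gamma{\bf m}\times)\,{\bf m}\times({\bf H}+J\Delta{\bf m}-\epsilon\, m_z{\bf e}_z)+\omega\,{\bf m}\times{\bf e}_z .
\end{equation}
Here $\Gamma>0$ is the damping rate, $J>0$ the exchange constant and $\epsilon>0$ the small anisotropy. As in \cite{pl2}, the limit of a large sphere is taken, in which the walls do not contribute to the demagnetisation field. The internal field is then the constant vector
\begin{equation}\label{sc}
{\bf H}=h_\parallel{\bf e}_z+h_\perp{\bf e}_x-n_+{\bf m}_+-n_-{\bf m}_- ,\qquad n_++n_-=1 ,
\end{equation}
where $h_\parallel$ and $h_\perp>0$ are the static and the driving field, ${\bf m}_\pm$ the domain magnetisations and $n_\pm$ their volume fractions. Eq.~(\ref{LL}) will be solved on the whole line for given ${\bf H}$, and eq.~(\ref{sc}) is imposed afterwards. Stability always refers to eq.~(\ref{LL}) at fixed ${\bf H}$. This includes the localised disturbances, which cannot change ${\bf H}$ in this limit.

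The zeroth order domain states \cite{pl1} have a field ${\bf H}_0$ on the sphere ${\bf H}_0\cdot({\bf H}_0-\omega{\bf e}_z)=0$. Such a field defines a right-handed orthonormal frame by
\begin{equation}
{\bf H}_0=\omega\sigma\,{\bf e}_2,\qquad {\bf e}_z=-c\,{\bf e}_1+\sigma\,{\bf e}_2,\qquad c^2+\sigma^2=1,\quad c,\sigma>0 .
\end{equation}
It is assumed that $b=\Gamma\sigma/c<1$, and the abbreviations
\begin{equation}
\beta=\sqrt{1-b^2},\quad \nu=\omega c\beta,\quad \kappa=\Gamma+i,\quad k=\frac{\Gamma^2\beta^2}{b^2},\quad
\gamma=\frac{3-\Gamma^2}{2}-k=\frac{3+\Gamma^2}{2}-\frac{c^2}{\sigma^2}
\end{equation}
are used. In zeroth order ${\bf m}_\pm=\mp\beta{\bf e}_1+b\,{\bf e}_3$. With $d=h_\parallel-\omega$ and $u^2=d^2+\Gamma^2$, the $z$ component of eq.~(\ref{sc}) and the modulus of its transverse part give
\begin{equation}\label{zero}
c/\sigma=u/h_\perp,\qquad \beta\,(n_+-n_-)=d/c+\omega c ,
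\end{equation}
and the direction of the drive fixes the azimuth of ${\bf H}_0$. The external parameters are called admissible if eq.~(\ref{zero}) yields $b<1$ and $0<n_+<1$. Note that $\gamma>0$ is the criterion (\ref{crit}).

Fields near the sphere are written, with a real detuning $\lambda$, as
\begin{equation}\label{H}
{\bf H}={\bf H}_0+\hat\epsilon\lambda\,{\bf n},\qquad \hat\epsilon=\sigma^2\epsilon,\qquad
{\bf n}=\beta|\kappa|^{-2}(\Gamma{\bf e}_1+b^{-1}{\bf e}_2).
\end{equation}
Then ${\bf H}\cdot({\bf H}-\omega{\bf e}_z)=\hat\epsilon\lambda\nu/\Gamma+{\rm O}(\epsilon^2\lambda^2)$. Lengths are measured in units of $(J/\hat\epsilon)^{1/2}$ and the slow time is $T=\hat\epsilon t$. The coordinate normal to the wall is $\xi$, and a prime denotes $\partial_\xi$.

\section{Transformations}\label{sec3}

In a stereographic coordinate the damping enters as a complex factor \cite{ln}, and a single spin moves by M\"obius transformations \cite{gv}. A coordinate $z=s+i\varphi$ adapted to this motion is defined by $(m_1-im_2)/(1+m_3)=\beta(1+b)^{-1}\tanh(z/2)$, that is
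\begin{equation}\label{mz}
{\bf m}(z)=\frac{\beta\sinh s\;{\bf e}_1-\beta\sin\varphi\;{\bf e}_2+(b\cosh s+\cos\varphi)\,{\bf e}_3}{N},\qquad N=\cosh s+b\cos\varphi .
\end{equation}
The variable $e^z$ covers the Riemann sphere, and its values $0$ and $\infty$ are the zeroth order ${\bf m}_+$ and ${\bf m}_-$. One has $|{\rm d}{\bf m}|=\beta|{\rm d}z|/N$, and $-{\bf m}\times$ acts on tangent vectors as multiplication by $i$.

The tangential part of a constant vector ${\bf e}$ is therefore represented by $X_{\bf e}=(N/\beta)^2(\partial_s+i\partial_\varphi)({\bf e}\cdot{\bf m})$. In particular
\begin{equation}
X_{{\bf e}_1}=\beta^{-1}(1+b\cosh z),\qquad X_{{\bf e}_2}=-i\beta^{-1}(b+\cosh z),
\end{equation}
so that $\kappa X_{{\bf H}_0}-i\omega X_{{\bf e}_z}=i\nu$. The tangential part of $\Delta{\bf m}$ is represented by $\Delta z-2(\partial_z\ln N)(\nabla z)^2$. Using $cb+i\sigma=\sigma\kappa$, eq.~(\ref{LL}) becomes without approximation
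\begin{equation}\label{exact}
\partial_Tz=\frac{i\nu}{\hat\epsilon}+\kappa\Big[\Delta z-\frac{\sinh s+ib\sin\varphi}{N}(\nabla z)^2
-\frac{c\sinh s+\sigma\sin\varphi}{\sigma^2N}\,(c+i\sigma b+\sigma\kappa\cosh z)+\lambda X_{\bf n}\Big].
\end{equation}

\section{Averaging}\label{sec4}

The first term of eq.~(\ref{exact}) is a fast uniform rotation of $\varphi$. With $C=\cosh s$ and $R=(C^2-b^2)^{1/2}$, the averages over $\varphi$ are
\begin{equation}
\Big\langle\frac1N\Big\rangle=\frac1R,\qquad \Big\langle\frac{\cos\varphi}N\Big\rangle=\frac{-b}{R(C+R)},\qquad
\Big\langle\frac{\sin^2\varphi}N\Big\rangle=\frac1{C+R},\qquad \kappa\langle X_{\bf n}\rangle=1 .
\end{equation}
Terms odd in $\varphi$ drop out. Removing the rotation and averaging the rest leads to
\begin{equation}\label{red}
\partial_Tz=\kappa\big[\Delta z-a\,((\nabla z)^2-g)\big]+\lambda
\end{equation}
with
\begin{equation}
a=\frac{\sinh s}{R},\qquad x=\frac{C-R}{C+R},\qquad g(x)=-k-\frac{\kappa^2}{2}(1-x).
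\end{equation}
These are the reduced equations of \cite{pl2}, whose polar angle satisfies $\cos\Theta=a$. Their relation to eq.~(\ref{exact}) is established in sec.~\ref{sec8}.

The even function $x(s)$ falls exponentially from $x_0=(1-\beta)/(1+\beta)<1$ at $s=0$ to zero. With $\varrho=1-a^2=\beta^2/R^2$ it satisfies
\begin{equation}\label{ids}
\partial_sx=-2ax,\qquad \partial_sa=\varrho\,\frac{1+x}{1-x},\qquad 4kx=\Gamma^2\varrho\,(1-x)^2 .
\end{equation}

The domains can be discussed at once. In the variables $e^{\pm z}$ the linear part of eq.~(\ref{red}) at ${\bf m}_\pm$ is $\kappa(\Delta-g_0)\pm\lambda$, where
\begin{equation}
g_0=g(0)=\gamma-1-i\Gamma,\qquad \re(\kappa g_0)=\Gamma\gamma .
\end{equation}
In the same variables the zeroth order of eq.~(\ref{LL}) is an exactly linear rotation with frequency $\nu$. Its two fixed points thus persist as homogeneous equilibria. For a disturbance with wave number $K$ the real $2\times2$ Jacobian has complex conjugate eigenvalues. Their real part is half the trace, and the trace is not changed by averaging over rotations. For bounded $K$ and $\lambda$ the growth rates in eq.~(\ref{LL}) are consequently
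\begin{equation}\label{rate}
-\hat\epsilon\,[\Gamma(K^2+\gamma)\mp\lambda]+{\rm O}(\epsilon^2).
\end{equation}
If $\gamma<0$, at least one domain is unstable against long waves, whatever the detuning.

\section{Domain Wall}\label{sec5}

Let $\lambda=0$ and $\Gamma\le1$. A stationary solution $Z(\xi)$ of eq.~(\ref{red}) is sought for which $P=Z'=p-iq$ is a function of $x$ with $p>0$. Since $x'=-2apx$, the equation $P'=a(P^2-g)$ holds if
\begin{equation}\label{ode}
2xp\,\partial_xP=E,\qquad E=g-P^2 .
\end{equation}
Let $P_0=p_0-iq_0$ be the root of $g_0$ with $p_0>0$. The system $\dot x=x$, $\dot P=E/(2p)$ has a saddle at $(0,P_0)$ with eigenvalues $1$ and $-1\pm iq_0/p_0$. Its unstable manifold is a smooth solution $P(x)$ of eq.~(\ref{ode}) near $x=0$.

This solution has to be continued up to $x_0$. As long as $p>0$, differentiation of $E$ gives
\begin{equation}
\partial_x(xE)=\tfrac12\kappa^2x+i\,(q/p)\,E .
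\end{equation}
The last term only turns the phase of $xE$, so that $|xE|\le|\kappa|^2x^2/4$. Moreover $\partial_x(p^2)=\re E/x$. Hence
\begin{equation}\label{bounds}
|E|\le p_0^2\,\eta,\qquad |p^2-p_0^2|\le p_0^2\,\eta,\qquad \eta=\frac{|\kappa|^2x}{4p_0^2}.
\end{equation}
With $Y=2p_0^2$ the relation $P_0^2=g_0$ implies
\begin{equation}\label{Y}
\gamma=1+p_0^2-\frac{\Gamma^2}{4p_0^2},\qquad (1-Y)(Y+\Gamma^2)=2kY .
\end{equation}
Together with eq.~(\ref{ids}) this yields, for $0<x\le x_0$,
\begin{equation}\label{eta}
\eta=\frac{|\kappa|^2}{2}\Big[x+\frac{\Gamma^2}{2(Y+\Gamma^2)}\,\varrho\,(1-x)^2\Big]<\frac{|\kappa|^2}{2}\le1 .
\end{equation}
Thus $P$ stays bounded, $p$ stays away from zero and the solution exists on all of $[0,x_0]$.

Integration of $Z'=P(x(\re Z))$ with $Z(0)=0$ now gives a smooth odd wall along which $s$ increases from $-\infty$ to $\infty$. It exists for every $0<b<1$ and $\Gamma\le1$, and the bounds (\ref{bounds}) enclose its slope. From here on $s$, $a$, $x$, $\varrho$ and $P$ are evaluated on this wall.

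\section{Stability}\label{sec6}

In this and the next two sections $\Gamma\le1/3$ and $\gamma>0$ are assumed. By eq.~(\ref{Y}), $\gamma>0$ means $Y>|\kappa|-1$. Hence $\Gamma^2/(Y+\Gamma^2)<(|\kappa|+1)/(|\kappa|+2)<27/40$. With $\varsigma=3\varrho/16$, eqs.~(\ref{ids}), (\ref{Y}) and (\ref{eta}) then give
\begin{equation}\label{est}
\eta\le\tfrac59,\qquad \eta\le\tfrac59x+\varsigma(1-x)^2,\qquad 1-\eta\ge(1-x)(1-\varsigma),\qquad
xp_0^2\ge\frac x2-kx\ge\frac x2-\frac{\varrho}{36}.
\end{equation}

A small disturbance $z=Z+y$ with wave number $K$ in the plane of the wall obeys
\begin{equation}\label{lin}
\partial_Ty=\kappa(\mathcal L-K^2)y,\qquad \mathcal Ly=y''-2aPy'-W\re y ,
\end{equation}
where $W=\partial_s[a(P^2-g)]$ at fixed $P$. The operator $\mathcal L$ is linear over the real numbers only. It annihilates the translation mode $P$ and the phase mode $i$.

The idea of the classical factorisation method \cite{ih} can be used to remove both modes at once. Define
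\begin{equation}
\D y=y'-\ell\re y,\qquad \B f=f'-2aPf+\ell\re f,\qquad \ell=P'/p=-aE/p .
\end{equation}
The kernel of $\D$ is spanned by $P$ and $i$. The product $\B\D$ has the same form as $\mathcal L$, with some coefficient in place of $W$. Both operators annihilate $P$, and $\re P\neq0$. Therefore $\mathcal L=\B\D$.

With respect to the scalar product $(f_1,f_2)=\int x\re(\bar f_1f_2)\,{\rm d}\xi$ the adjoint of $\D$ is $\D^*f=-f'+2apf-\re(\bar\ell f)$. It follows that $\B+\D^*=i(2aq+\im\ell)$. Since $\im g=-\Gamma(1-x)$, this reads
\begin{equation}\label{B}
\B=-\D^*+2i\Gamma j,\qquad j=\frac{a(1-x)}{2p}.
\end{equation}
The whole departure from self-adjointness is thus contained in one real function.

For $K=0$ the variable $f=\D y$ obeys $\partial_Tf=\D\kappa\B f$. If $x^{1/2}f$ and its derivatives decay at infinity, eq.~(\ref{B}) gives
\begin{equation}\label{Q}
\tfrac12\partial_T\|f\|^2=-\Gamma Q(f),\qquad
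Q(f)=\|(\D^*-i\Gamma j)f\|^2+2(\D^*f,jf)-\Gamma^2\|jf\|^2 .
\end{equation}
To bound $Q$, let $\theta(\xi)$ be real. Partial integration and the identity $2\re f\,\re(\bar\ell f)=|f|^2\re\ell+\re(\bar\ell f^2)$ show that
\begin{equation}\label{mult}
2(\D^*f,\theta f)\ge\int x\,\big[\theta'+2ap\,\theta-\theta\re\ell-|\theta\ell|\big]\,|f|^2\,{\rm d}\xi .
\end{equation}
For $\theta=j$ one has $j'+2apj=\varrho(1+x)/2+a^2-j\re\ell$. With the bounds (\ref{bounds}) this leads to
\begin{equation}\label{G}
2(\D^*f,jf)\ge(f,Gf),\qquad G=\frac\varrho2+a^2\Big[1-\frac{3(1-x)\eta}{2(1-\eta)}\Big].
\end{equation}
For $\theta=ap$, and using $\partial_sa\ge\varrho$, one obtains
\begin{equation}\label{hardy}
\|(\D^*-i\Gamma j)f\|^2\ge2(\D^*f,apf)-\|apf\|^2\ge\big(f,(p^2-a^2|E|)f\big).
\end{equation}

The cases $K=0$ and $K\ne0$ are treated together by means of an index $\iota=0,1$ and the constants
\begin{equation}
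\gamma_0=\gamma,\qquad \gamma_1=\gamma-\frac{|\kappa|^2}{4p_0^2}.
\end{equation}
By eqs.~(\ref{G}) and (\ref{hardy}), $Q(f)-\iota|\kappa|^2\|jf\|^2\ge(f,Ff)$ with $F=p^2-a^2|E|+G-(\Gamma^2+\iota|\kappa|^2)j^2$. Put $\vartheta=a^2/(1-\varsigma)$, so that $a^2\le\vartheta\le1$. If $\gamma_\iota>0$, the estimates (\ref{bounds}) and (\ref{est}) give
\begin{align}
F&\ge\varrho\big(\tfrac12+p^2\big)+\vartheta\Big[(1-\varsigma)(1+p_0^2)-\tfrac59x-\tfrac32\eta-(1+p_0^2-\gamma_\iota)(1-x)\Big]\nonumber\\
&\ge\varrho\big(\tfrac12+\tfrac49p_0^2\big)+\vartheta\Big[\gamma_\iota(1-x)+x\big(p_0^2-\tfrac7{18}\big)-\varsigma\big(\tfrac52+p_0^2\big)\Big]\nonumber\\
&\ge\varrho\big(\tfrac12-\tfrac1{36}-\tfrac{15}{32}\big)+a^2\Big[\gamma_\iota(1-x)+\tfrac19x\Big].
\end{align}
The first bracket in the last line equals $1/288$. Hence
\begin{equation}\label{coer}
Q(f)-\iota|\kappa|^2\|jf\|^2\ge\delta_\iota\|f\|^2,\qquad \delta_\iota=\min(\gamma_\iota,1/288).
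\end{equation}

For $K=0$ it follows that $\|\D y\|$ decays at least like $\exp(-\Gamma\delta_0T)$. For $K\ne0$ eq.~(\ref{lin}) reads $\partial_Ty=-\kappa(\D^*f+K^2y)-2\Gamma(1-i\Gamma)jf$. Taking the scalar product with $\D^*f+K^2y$ gives
\begin{equation}\label{trans}
\tfrac12\partial_T\big(\|f\|^2+K^2\|y\|^2\big)=-\Gamma\Big[Q(f)-|\kappa|^2\|jf\|^2+2K^2\|f\|^2+\|K^2y+(1-i\Gamma)jf\|^2\Big].
\end{equation}
If $\gamma_1>0$, the bracket controls both $\|f\|^2$ and $\|y\|^2$, and every mode with $K\neq0$ decays exponentially. A sufficient condition is $\sigma\ge2c$, that is $h_\perp\ge2u$. In that case $\gamma>5/4$ and $p_0^2\ge\re g_0=|\kappa|^2/2-c^2/\sigma^2\ge|\kappa|^2/4$.

These decay properties are needed below in spectral form. Let $C^n$ be the space of functions whose derivatives up to order $n$ are bounded and uniformly continuous. They are defined on the line or, if $\gamma_1>0$, on the line times a fixed two-dimensional torus. Let $L$ be the generator of eq.~(\ref{lin}), written for $\zeta=y/(2\cosh s)$ and acting on the complexification of $C^0$.

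Multiplication of $y$ by $\exp(-\int_0^\xi aP\,{\rm d}\xi)$, whose modulus $(x/x_0)^{1/2}$ is comparable to $1/\cosh s$, turns $L$ into $\kappa(\Delta-g_0)$ plus an exponentially decaying term of order zero. The first part has its spectrum at real parts $\le-\Gamma\gamma$, and to the right of this line its resolvent kernel decays exponentially. The second part is relatively compact. To the right of $-\Gamma\gamma$ the spectrum of the sectorial operator $L$ therefore consists of isolated eigenvalues of finite multiplicity, with exponentially decaying generalised eigenfunctions (compare \cite{henry}, appendix to ch.~5).

Eqs.~(\ref{Q}) and (\ref{trans}) thus apply on the finite-dimensional spectral subspace which belongs to the closed right half plane. This subspace contains no component with $K\ne0$. On its quotient by $\ker\D$ the norm $\|\D y\|$ decays exponentially, so the quotient is trivial. Consequently \emph{zero is a semisimple double eigenvalue of $L$, with the modes $y=P$ and $y=i$, and the rest of the spectrum lies at a positive distance to the left of the imaginary axis.}

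\section{Drift}\label{sec7}

For $\lambda\ne0$ the wall acquires a velocity $V$ and a frequency shift $\Omega$. To first order eq.~(\ref{red}) requires
\begin{equation}\label{drift}
\kappa\mathcal Ly+VP-i\Omega+\lambda=0 .
\end{equation}
Since $P$ and $i$ span a complement of the range, there is exactly one pair $(V,\Omega)$ for which this has a solution with $\zeta\in C^0$, and this $\zeta$ decays exponentially. The mobility $\mu$ is defined by $V=-\mu\lambda$.

Suppose that $\mu=0$. For $\lambda=1$ the function $f=\D y$ would then solve $\B f=\alpha$ with the constant $\alpha=(i\Omega-1)/\kappa\ne0$. The scalar products of this equation with $i$ and with $i\D^*f$ are, by eq.~(\ref{B}),
\begin{equation}
2\Gamma(j,f)=\|1\|^2\im\alpha,\qquad 2\Gamma(\D^*f,jf)=-(\ell,f)\im\alpha .
\end{equation}
With eq.~(\ref{G}) they imply
\begin{equation}\label{contra}
(f,Gf)\le|(2j,f)|\,|(\ell,f)|\,/\,\|1\|^2 .
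\end{equation}
On the other hand eq.~(\ref{est}) gives $1-\eta\ge a^2(1-x)$, and hence
\begin{align}
(1-\eta)\,G&\ge a^2\Big[\tfrac12\varrho(1-x)+1-\tfrac59x\big(\tfrac52-\tfrac32x\big)-\tfrac{15}{32}\varrho(1-x)^2\Big]\nonumber\\
&\ge a^2\big(1-\tfrac{25}{18}x+\tfrac56x^2\big)\ge a^2\max\big\{(1-x)^2,\tfrac25\big\}.
\end{align}
As $G=1/2$ at $a=0$, the function $G$ is positive everywhere. With eq.~(\ref{bounds}) and $\eta\le5/9$ one finds $4j^2\le G/p_0^2$ and $|\ell|^2\le\frac{125}{162}\,p_0^2G$. By the Cauchy-Schwarz inequality the right side of eq.~(\ref{contra}) is then at most $(125/162)^{1/2}(f,Gf)$. This forces $f=0$ and $\alpha=0$, a contradiction. Thus $\mu$ never vanishes.

The sign follows by continuity. The adjoint equation $\D\psi+2i\Gamma j\psi=0$ has two independent solutions, which are bounded because $|\psi|'\le|\ell||\psi|$ and $\ell$ is integrable. The solvability conditions of eq.~(\ref{drift}) are $(\psi,\kappa^{-1}(VP-i\Omega+\lambda))=0$. They depend continuously on $(\Gamma,b)$ in the connected region $0<\Gamma\le1/3$, $2\Gamma^2/(3+\Gamma^2)<b^2<1$.

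These conditions also have a nondegenerate limit for $\Gamma\to0$ at fixed $b$. There $P=p=(1/2-x/4)^{1/2}$ and $\psi=p,\,i$, so that $\Omega=0$ and
\begin{equation}\label{mu}
\lim_{\Gamma\to0}\mu=\int_0^\infty\frac{x\,{\rm d}s}{\sqrt{1/2-x/4}}\;\Big/\int_0^\infty x\,{\rm d}s\;\in(\sqrt2,2).
\end{equation}
Hence $\mu>0$ throughout the region.

\section{Walls of the Full Equation}\label{sec8}

The return to eq.~(\ref{LL}) follows the pattern of averaging for parabolic equations \cite{henry,hale}. Because of the two neutral modes and the unknown frequency the argument is given in full.

Let $\xi$ now be the coordinate moving with velocity $V$. Put $\varpi=\nu/\hat\epsilon+\Omega$ and $\tau=\varpi T$, and introduce $\zeta$ by
\begin{equation}\label{chart}
e^{z}=e^{i\tau+Z}\;\frac{1+e^{-s}\zeta}{1-e^{s}\zeta},\qquad s=\re Z(\xi).
\end{equation}
To first order this is the variable $\zeta$ of sec.~\ref{sec6}. The map $\zeta\mapsto e^z$ is a rotation of the Riemann sphere, and all derivatives of this rotation with respect to $\xi$ and $\tau$ are bounded. The fast rotation cancels, and eq.~(\ref{exact}) takes the form
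\begin{equation}\label{zeta}
\partial_T\zeta=\kappa\Delta\zeta+\Psi(\xi,\tau,\zeta,\nabla\zeta;V,\Omega,\lambda).
\end{equation}
The function $\Psi$ is independent of $\epsilon$, $2\pi$-periodic in $\tau$ and smooth, with bounds uniform in $\xi$. Its average over $\tau$ reproduces eq.~(\ref{red}) in the moving frame. In particular $\langle\Psi\rangle=0$ at $\zeta=V=\Omega=\lambda=0$, and the linear part of the averaged right side is $L\zeta+(VP-i\Omega+\lambda)/(2\cosh s)$.

\emph{Existence.} A planar solution which is $2\pi$-periodic in $\tau$ is a fixed point of
\begin{equation}\label{fix}
\zeta=\mathcal R_\varpi(\zeta+\Psi),\qquad (\mathcal R_\varpi f)(\tau)=\int_0^\infty S(r)f(\tau-\varpi r)\,{\rm d}r,\qquad S(r)=e^{r(\kappa\Delta-1)} .
\end{equation}
It is sought among the continuous periodic functions with values in $C^1$. Position and phase are fixed by requiring that the spectral projection of $\langle\zeta\rangle$ onto $\ker L$ vanishes.

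The Gaussian kernel gives $\|S\|+r\|\partial_rS\|\le{\rm const}\cdot r^{-1/2}e^{-r/2}$ as operators from $C^0$ to $C^1$. If $\langle f\rangle=0$, the range $r<1/\varpi$ of the integral is estimated directly and the rest is integrated by parts. The derivative with respect to $\varpi$ is obtained after the substitution $r\to r/\varpi$. In operator norm this yields
\begin{equation}\label{R}
\mathcal R_\varpi=(1-\kappa\Delta)^{-1}\langle\,\cdot\,\rangle+{\rm O}(\epsilon^{1/2}),\qquad \partial_\varpi\mathcal R_\varpi={\rm O}(\epsilon).
\end{equation}
Eq.~(\ref{fix}) and its first derivatives in $(\zeta,V,\Omega,\lambda)$ therefore converge for $\epsilon\to0$, with errors ${\rm O}(\epsilon^{1/2})$.

In the limit the derivative with respect to $(\zeta,V,\Omega)$ at the origin is triangular. On the oscillating part of $\zeta$ it is the identity. On the mean part it is $-(1-\kappa\Delta)^{-1}[L\langle\zeta\rangle+(VP-i\Omega)/(2\cosh s)]$, which is invertible by sec.~\ref{sec6}. The implicit function theorem thus gives, for small $\epsilon$ and $\lambda$, a solution which is unique in a ball independent of $\epsilon$. By parabolic regularity it is smooth with bounded derivatives.

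At the origin $\Psi$ is smooth in $\xi$ and has mean zero, so partial integration over all $r$ shows that $\mathcal R_\varpi\Psi={\rm O}(\epsilon)$ there. Comparison with eq.~(\ref{drift}) then gives
\begin{equation}\label{V}
\|\zeta\|_{C^1}+|\Omega|={\rm O}(\epsilon+|\lambda|),\qquad V=-\mu\lambda+{\rm O}(\epsilon+\lambda^2),\qquad \partial_\lambda V=-\mu+{\rm O}(\epsilon^{1/2}+|\lambda|).
\end{equation}
As $\mu>0$, the velocity vanishes for exactly one small detuning $\lambda_*={\rm O}(\epsilon)$.

\emph{Behaviour at infinity.} Any local limit of translates of this solution towards $\xi=\pm\infty$ is a periodic solution for which $e^{\mp(z-i\tau)}$ is uniformly small. This variable obeys an equation of the type (\ref{fix}), with $L$ replaced by the invertible operator $\kappa(\Delta-g_0)$. For given $V$, $\Omega$ and $\lambda$ that equation has only one small solution. The corresponding magnetisation must then be invariant under shifts of $\xi$ and of $\tau$. Hence the wall tends, uniformly in time, to the homogeneous equilibria ${\bf m}_\mp$ of eq.~(\ref{LL}).

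\emph{Nonlinear stability.} The linearisation of eq.~(\ref{zeta}) about the wall has the generator $L+B(\varpi T)+{\rm O}(\epsilon+|\lambda|)$. Here $B$ is periodic with mean zero, and $B$ and the error term map $C^1$ to $C^0$. For $r\le2$ the analytic semigroup of $L$ satisfies $\|e^{rL}\|+r\|\partial_re^{rL}\|\le{\rm const}\cdot r^{-(1-n)/2}$ from $C^n$ to $C^1$, $n=0,1$. Cutting off intervals of length $1/\varpi$ at both ends and integrating by parts gives
\begin{equation}
\int_0^Te^{(T-r)L}B(\varpi r)\,e^{rL}\,{\rm d}r={\rm O}(\epsilon^{1/2}),\qquad T\le2,
\end{equation}
in the operator norm of $C^1$. By Duhamel's formula and Gronwall's inequality with the kernel $(T-r)^{-1/2}$ \cite{henry}, the propagator is $U(T)=e^{TL}+{\rm O}(\epsilon^{1/2}+|\lambda|)$.

Let $T_0$ be the first multiple of the period $2\pi/\varpi$ which exceeds $1$. Then $U(T_0)$ is close in norm to $e^L$. It has a two-dimensional spectral subspace belonging to values near $1$, and the rest of its spectrum lies in a fixed disc of radius less than $1$.

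The shifts of the wall in $\xi$ and in $\tau$ form a smooth family of fixed points of the nonlinear time-$T_0$ map. The two tangents of this family are independent, because their averages over $\tau$ are close to $P/(2\cosh s)$ and $i/(2\cosh s)$. They therefore span the two-dimensional subspace. In an adapted norm, one step of the map contracts the distance from the family by a fixed factor. It changes the coordinates along the family by at most a constant times this distance. Every nearby solution thus converges exponentially to one member of the family.

\emph{Self-consistency.} All estimates are locally uniform in ${\bf H}_0$. The detuning $\lambda_*$ is continuous in ${\bf H}_0$, since a locally uniform limit of the small solutions is again a small solution and is unique. At $\lambda=\lambda_*$ the map $({\bf H}_0,n_+)\mapsto{\bf H}+n_+{\bf m}_++n_-{\bf m}_-$ is hence continuous. It differs by ${\rm O}(\epsilon)$ from its zeroth order, which has the smooth inverse (\ref{zero}). For admissible parameters Brouwer's fixed point theorem then provides a solution of eq.~(\ref{sc}) within ${\rm O}(\epsilon)$ of the zeroth order one.

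Collecting these findings gives the general result of this work. \emph{Let $0<\Gamma\le1/3$, $0<b<1$ and $\gamma>0$. There are $\epsilon_0,\lambda_0>0$ such that the following holds for $0<\epsilon<\epsilon_0$ and $|\lambda|<\lambda_0$.}
\begin{enumerate}
\item[(i)] \emph{Eq.~(\ref{LL}) with the field (\ref{H}) has a smooth solution which is periodic in time in a moving frame and joins the two homogeneous equilibria. Uniformly in space and for all times it equals}
\[
{\bf m}\big(Z(\xi-VT)+i(\nu+\hat\epsilon\Omega)t\big)+{\rm O}(\epsilon+|\lambda|).
\]
\item[(ii)] \emph{Every planar solution which starts sufficiently close to this wall in $C^1$ converges exponentially to a shifted wall. If $\gamma_1>0$, in particular if $h_\perp\ge2u$, the same holds for three-dimensional disturbances with any given periods in the plane of the wall. In that case $\epsilon_0$ and $\lambda_0$ depend on these periods.}
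\item[(iii)] \emph{The velocity obeys eq.~(\ref{V}) with $\mu>0$. The wall rests at exactly one detuning, and there ${\bf H}\cdot({\bf H}-\omega{\bf e}_z)={\rm O}(\epsilon^2)$.}
\end{enumerate}
\emph{For all admissible external parameters which satisfy eq.~(\ref{crit}), and for small $\epsilon$, there is a resting wall of this kind which fulfils eq.~(\ref{sc}). If the inequality (\ref{crit}) is reversed, at least one of the two domains is linearly unstable.}

\section{Comparison with Earlier Simulations}\label{sec9}

The simulations of \cite{pl1,pl2} use $h_\parallel=\omega=2$, $h_\perp=0.5$ and $\Gamma=0.1$. These parameters are admissible, with $b=1/2$, $\gamma=1.465$ and $h_\perp=5u$. For sufficiently weak anisotropy the wall is therefore stable. This agrees with its persistence over $10^4$ periods reported in \cite{pl1}. The stability extends to bending of the wall, which a one-dimensional simulation cannot test. With $p_0^2\approx0.470$ and $x_0=7-4\sqrt3$, eq.~(\ref{bounds}) confines the slope of the reduced profile to $0.67<s'<0.70$.

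In \cite{pl2} the modes inside the domains are stated to be damped in first order, without a restriction on the parameters. Eq.~(\ref{rate}) shows that the restriction (\ref{crit}) is needed. For example, $h_\parallel=\omega=1$, $h_\perp=0.05$ and $\Gamma=0.1$ are admissible, but give $\gamma=-2.495$.

\section{Conclusions}\label{sec10}

The precessing wall of the driven easy-plane ferromagnet has been shown to be an attracting periodic solution of the full Landau-Lifshitz equation. Against planar disturbances it has no instability of its own, since it is stable for every $\gamma>0$, which is the range in which the domains are damped in first order. The orthogonality condition of \cite{pl1,pl2} turns out to be the condition for zero drift. When it is slightly violated, the wall moves in the original units with the leading order velocity
\begin{equation}
-\,\frac{\mu\,\Gamma}{\sigma\nu}\,\sqrt{J/\epsilon}\;\;{\bf H}\cdot({\bf H}-\omega{\bf e}_z).
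\end{equation}

The bound $\Gamma\le1/3$ stems from the elementary estimates (\ref{est}) and is not claimed to be optimal. The borderline $\gamma=0$ is not treated. No numerical value of $\epsilon_0$ has been derived, so it is not proved that the value $\epsilon=0.005$ of the simulations is small enough. Finite samples, in which a moving wall acts back on ${\bf H}$, and the dipolar stray fields also lie outside the present treatment. The drift law provides a starting point for both problems.

\end{document}
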